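\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{{\cal L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A finite-time criterion for maximal flux in the multi-floor TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multi-floor TASEP of Baryshnikov and Stolyar, in which a site holds up to $c$ particles and particles move by the back-pressure rule. Their main theorem says that the arrival rate $\alpha_c^*$ needed for the maximal flux $1/4$ decreases strictly to $1/4$ as $c$ grows, and it describes the lower invariant measure between the thresholds. We prove the full theorem from one criterion: the flux is $1/4$ if, over some horizon $T$, the first site is likely to be empty for less than $\epsilon T^{1/3}$ units of time.

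The proof uses no priority classes or colored particles. For the statement about the thresholds it is, however, longer than the original argument. We show by an example that a pathwise comparison on which that argument rests is false, and we know of no other complete proof.
\end{abstract}

\section{Introduction}

\subsection{Model and motivations}

Each site $n=1,2,\ldots$ holds $Q_n\in\{0,\ldots,c\}$ particles. The system is driven by independent Poisson ``bells.'' The arrival bell has rate $\alpha\in(0,1]$, and when it rings a particle is admitted to site $1$ if $Q_1<c$. Bell $n$ has rate $1$, and when it rings a particle goes from $n$ to $n+1$ if $Q_n>Q_{n+1}$. This is the back-pressure rule of \cite{TE92}. We call the process the $(\alpha,c)$-system. For $c=1$ it is the half-line TASEP \cite{L75}.

Paper \cite{S11} treats $c=\infty$, and shows that the queues stay bounded for $\alpha<1/4$ and grow for $\alpha>1/4$. Paper \cite{BS26} introduces the model with finite $c$ and studies the arrival rate at which the flux saturates. Our purpose is to prove its main result \cite[theorem 1]{BS26}, restated below as Theorem~\ref{th-main}.

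\subsection{Setup}

Systems start empty and share their bells, unless we say otherwise. A check of the possible moves shows that every state reachable from the empty one satisfies
\begin{equation}\label{eq-shape}
Q_m\le Q_n+1,\qquad n<m.
\end{equation}
Let $H(s,t)$ be the number of particles admitted in $(s,t]$, and let $H(t)=H(0,t)$. The {\em idle time} is
$$I(t)=\int_0^t\one\{Q_1(s)=0\}\,ds.$$
The finite system with $x$ sites, in which bell $x$ removes a particle from site $x$ if there is one, has state $Q^x$, admission count $H^x$ and stationary flux $\phi_x(\alpha,c)$. We write $\nu_\gamma$ for the Bernoulli product measure, and $\Psi_m$ for the operation that adds $m$ particles to every site. The constant $C$ may change from line to line.

\subsection{Overview of results and paper structure}

The criterion is Proposition~\ref{prop-crit}, proved in Section~\ref{sec-crit} with one explicit test function. It gives $\alpha_c^*\to1/4$ in a few lines. Since it involves a finite horizon, it survives a small decrease of $\alpha$, and in Section~\ref{sec-i} this gives $\alpha_{c+1}^*<\alpha_c^*$. The rest of the theorem comes from the short Lemma~\ref{lem-dich}.

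No result of \cite{BS26} is assumed. The only specialized inputs are the facts about the ordinary TASEP in Proposition~\ref{prop-tasep}. What is simpler here is the structure: there is one criterion, and all couplings are by common bells. We do not obtain a proof of Theorem~\ref{th-main}(i) that is shorter or more elementary than the text of \cite{BS26}. Section~\ref{sec-disc} explains why that text does not prove the statement.

Several ideas are borrowed. Comparison with an impeded system is from \cite{S11}. Lemma~\ref{lem-dich} shortens \cite[lemma 4]{BS26} and the zero--one law of that paper. Testing a TASEP configuration against an independent Bernoulli sequence is the queueing construction of \cite{FM07}. Our weight on pairs of walks is of the type used for the open TASEP in \cite{BZ24}, and our flip is the elementary step of Pitman's transform \cite{P75}. The supermartingale in Section~\ref{sec-crit} is a relative of the generating function identity in \cite{EJS20}. Lemma~\ref{lem-size} is in the spirit of smoothing arguments for pinning models \cite{GT06}.

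\section{One-sided model}

\subsection{Definitions, basic properties and main result}

The law of $Q(t)$ increases to the lower invariant measure (LIM) $\cl(\alpha,c)$. Its flux $\phi(\alpha,c)$ is $\alpha$ times the probability that $Q_1<c$. We check below that $\phi$ is continuous in $\alpha$, non-decreasing in both arguments, and at most $1/4$, and that $\phi(\alpha,1)=\alpha(1-\alpha)$ for $\alpha\le1/2$. So we can define
$$\alpha_c^*=\min\{\alpha:\ \phi(\alpha,c)=1/4\},$$
and $\alpha_1^*=1/2$. By convention, $\cl(\alpha,0)$ is the empty state, $\phi(\alpha,0)=0$ and $\alpha_0^*=\infty$. A distribution has {\em effective floor} $m$ if, a.s., $Q_n\ge m$ for infinitely many $n$ and $Q_n<m$ for some $n$.

\begin{thm}\label{th-main}
(i) We have $1/2=\alpha_1^*>\alpha_2^*>\cdots$ and $\alpha_c^*\to1/4$.

(ii) Let $c\ge2$. If $\alpha<\alpha_{c-1}^*$, then $\cl(\alpha,c)$ has effective floor $1$. If $\alpha\ge\alpha_{c-1}^*$, then $\cl(\alpha,c)=\Psi_1\cl(\alpha,c-1)$. Hence, for $\alpha<\alpha_c^*$ the effective floor is $1$ and $\phi(\alpha,c)<1/4$. For $\alpha_m^*\le\alpha<\alpha_{m-1}^*$ with $1\le m\le c$, the effective floor is $c-m+1$, the flux is $1/4$, and $\cl(\alpha,c)=\Psi_{c-m}\cl(\alpha,m)$.
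\end{thm}

The {\em restricted} $(\alpha,c)$-system has the same arrival rule, but a particle moves from $n$ to $n+1$ only if $Q_{n+1}=0$. It is a TASEP fed from a buffer of size $c$ at site $1$.

\begin{prop}\label{prop-crit}
There is an absolute constant $\epsilon>0$ with the following property. Suppose that, for the $(\alpha,c)$-system or for its restricted version, there is $T\ge1$ such that
\begin{equation}\label{eq-crit}
\pr\{I(T)\ge\epsilon T^{1/3}\}\le1/2
\end{equation}
for every initial state reachable from the empty one. Then $\phi(\alpha,c)=1/4$.
\end{prop}

\subsection{Coupling constructions}

\subsubsection{Sitewise order}

The maps $a\mapsto\min(a+1,c)$ and $(a,b)\mapsto(a-\one\{a>b\},\,b+\one\{a>b\})$ are monotone. So common bells preserve the sitewise order of two systems. This remains true if we delete particles from the lower system, or give the upper one more floors or more arrival rings. If the two have the same $c$, then at a common arrival ring {\em the lower system admits a particle whenever the upper one does}. Note also that if $Q$ is an $(\alpha,c)$-system, then $Q+1$ is an $(\alpha,c+1)$-system.

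It follows that $Q(t)$ increases stochastically, and that its limit is dominated by every stationary distribution. The admission rate decreases to $\phi$, so
\begin{equation}\label{eq-mean}
\E H(s,t)\ge(t-s)\phi,\qquad \E H(t)/t\to\phi.
\end{equation}
As $H(t)=\sum_nQ_n(t)$, the flux is non-decreasing in $\alpha$ and $c$. It is $1$-Lipschitz in $\alpha$, because an extra arrival ring adds at most one particle.

Of two ordered copies of a finite system, the lower admits at most $cx$ more particles than the upper. Indeed, the difference of their particle counts never increases, and each extra admission reduces it by one. Hence
\begin{equation}\label{eq-fin}
\phi_xt\le\E H^x(t)\le\phi_xt+cx.
\end{equation}
Finally, $Q^x(t)\uparrow Q(t)$ as $x\to\infty$. Exchanging the infima of the admission rate over $x$ and $t$ gives $\phi_x\downarrow\phi$.

\subsubsection{Order of heights}\label{sec-heights}

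The restricted system $Q^r$ admits no more particles by time $t$ than $Q$ does. In fact $\sum_{k\ge n}Q^r_k\le\sum_{k\ge n}Q_k$ for all $n$ at all times. For if equality holds at $n$, then $Q_n\le Q^r_n$ and, when $n\ge2$, $Q_{n-1}\ge Q^r_{n-1}$. So a particle cannot enter site $n$ in $Q^r$ alone.

A {\em height function} of a TASEP $\eta$ satisfies $g_{n-1}-g_n=\eta_n$, and a ring of bell $n$ replaces $g_n$ by
\begin{equation}\label{eq-rule}
\min(g_{n-1},\,g_{n+1}+1).
\end{equation}
This rule preserves the order of height functions.

Start a TASEP on the sites $k>n$ from the empty state at time $s$, and let a particle enter site $n+1$, if it is vacant, at every ring of bell $n$. Let $\Gamma_n(s,t)$ be the number of entries by time $t$. By the order of heights, {\em any TASEP on these sites that is fed only at rings of bell $n$ receives at most $\Gamma_n(s,t)$ particles in $(s,t]$}, whatever its state at time $s$. In particular, $\Gamma_n$ is subadditive. Put
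$$\Xi_n(T)=\sup_{0\le s\le t\le T}\big[\Gamma_n(s,t)-(t-s)/4\big].$$
Its law does not depend on $n$.

\subsection{Auxiliary lemmas}

\begin{prop}[Known facts on the TASEP]\label{prop-tasep}
(a) $\cl(\alpha,1)=\nu_\alpha$ for $\alpha\le1/2$. Every translation invariant stationary distribution of the TASEP on $\Z$ is a mixture of the $\nu_\gamma$. So its flux is at most $1/4$, with equality only for $\nu_{1/2}$.

(b) $\pr\{\Gamma_1(0,t)\ge t/4+ut^{1/3}\}\le Ce^{-u/C}$ for all $t\ge1$ and $u\ge0$.

(c) $\liminf_{t\to\infty}\pr\{\Gamma_1(0,t)\le t/4-ut^{1/3}\}>0$ for every $u$.
\end{prop}

For (a) see \cite{L75} and \cite[theorem VIII.3.9]{L85}. For (b) and (c), the time at which $\Gamma_1(0,\cdot)$ reaches $k$ is the half-space last passage time ${\cal G}_k$ from $(1,1)$ to $(k,k)$ with Exp$(1)$ weights. It satisfies $\pr\{{\cal G}_k\le4k-uk^{1/3}\}\le Ce^{-u/C}$; see \cite[theorem 2]{LR10} with \cite[appendix C]{FO22}, or \cite[theorem 4.2(iii)]{BGZ21}. This gives (b) for $u\le2t^{2/3}$, and for larger $u$ it suffices to count the rings of bell $1$. Statement (c) holds because $({\cal G}_k-4k)/(2^{4/3}k^{1/3})$ converges to the GSE Tracy--Widom law \cite[theorem 1.3]{BBCS18}, which has full support.

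\begin{lem}\label{lem-xi}
There is $\lambda_0>0$ such that $\E\exp(\lambda_0\Xi_n(T)/T^{1/3})\le2$ for all $T\ge1$.
\end{lem}

\begin{proof}
Use the Orlicz norm $\|X\|=\inf\{a>0:\E e^{|X|/a}\le2\}$. The norm of a maximum of $2^j$ variables is at most $C(j+1)$ times the largest of their norms. Any $(s,t]$ is a union of dyadic subintervals of $(0,T]$, at most two of each length $2^{-j}T\ge1$, and of two end pieces that lie in the shortest such subintervals. On the end pieces, bound $\Gamma_n$ by the number of rings of bell $n$. Subadditivity and Proposition~\ref{prop-tasep}(b) give
$$\|\Xi_n(T)\|\le C\sum_{j\ge0}(j+1)(2^{-j}T)^{1/3}+C\log(2T)\le CT^{1/3}.$$
\end{proof}

\begin{lem}\label{lem-dich}
Let $c\ge1$. If $\phi(\alpha,c)=\phi(\alpha,c-1)$, then $\cl(\alpha,c)=\Psi_1\cl(\alpha,c-1)$. Otherwise $\cl(\alpha,c)$ has effective floor $1$.
\end{lem}

\begin{proof}
Compare $Q$ with the $(\alpha,c)$-system $\bar Q\ge Q$ that starts with one particle at each site. The law of $\bar Q(t)$ tends to $\Psi_1\cl(\alpha,c-1)$. With some probability $\gamma_n>0$, during $(t,t+1]$ bell $n$ is silent and the bells to its left fill the sites $1,\ldots,n$ completely, from any state. If $Q(t)$ and $\bar Q(t)$ differ on these sites, then $Q$ admits strictly more particles on this event. Therefore
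$$\phi(\alpha,c)-\phi(\alpha,c-1)\ge\gamma_n\limsup_{t\to\infty}\pr\{Q(t)\ne\bar Q(t)\text{ on }[1,n]\},$$
which proves the first claim.

The set $F$ of states with no empty site is increasing and absorbing. If $\cl(\alpha,c)$ gives it mass $1$, then $\cl(\alpha,c)$ dominates the law of every $\bar Q(t)$. So it equals $\Psi_1\cl(\alpha,c-1)$, and the fluxes agree. Otherwise $\cl(\alpha,c)$ conditioned on the complement of $F$ is stationary. It then dominates $\cl(\alpha,c)$, so $F$ has mass $0$. Infinitely many sites are non-empty, because $\cl(\alpha,c)$ dominates $\nu_{\min(\alpha,1/2)}$.
\end{proof}

We can now check that $\phi\le1/4$. By Lemma~\ref{lem-dich} and induction on $c$, we may assume that the effective floor is $1$. By \eqref{eq-shape}, any limit point of the averaged spatial shifts of the LIM is then a translation invariant stationary distribution of the TASEP. It has flux $\phi$, and Proposition~\ref{prop-tasep}(a) applies.

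\subsection{Proof of Proposition~\ref{prop-crit}}\label{sec-crit}

We construct a lower bound on the number of particles. Its growth rate is $1/4$, plus a gain, minus a loss that occurs only when $Q_1=0$. Constants in this section are absolute.

\subsubsection{The test function}

For $n\ge1$, let $g_n$ be the number of non-empty sites to the right of $n$. In both versions of the system no transition lowers any $g_n$, and bell $n$ raises $g_n$ when site $n$ is non-empty and site $n+1$ is empty.

Fix $0<\theta\le1/36$, and put
$$r=e^{-\theta},\qquad p=\frac1{1+r},\qquad q=1-p=pr,\qquad \delta=p-\frac12.$$
Then $\delta\le\theta/4$ and $r\delta^2\ge\theta^2/20$. Let $S$ and $S'$ be independent walks from $0$, with Bernoulli steps $s_n$ and $s_n'$ of means $1/2$ and $p$. We write $\av{\cdot}$ for the average over the walks, and $\av{f;A}=\av{f\one_A}$. With $D=S-S'$, define
$$K_m=\max_{n\ge m}(D_n-D_m)\quad(m\ge0),\qquad M_m=\min_{n\ge m}(g_n+S_n-S_m)\quad(m\ge1).$$
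Let $\Lambda_m$ be the last $n$ that attains the maximum, and let $G_m$ be the event that the minimum is attained at some $n\le\Lambda_m$. These objects involve only the steps after $m$. Finally, put $M=s_1+M_1=\min_{n\ge1}(g_n+S_n)$, $w=r^{K_0}$, and
$$V(g)=\av{wM},\qquad \Omega(g)=\av{r^{K_1};G_1},\qquad \Delta(g)=\av{w;M_1=g_1}.$$

The pair of steps at position $\Lambda_m+1$ is $(s,s')=(0,1)$. The {\em flip} $\Phi=\Phi_m$ changes it to $(1,0)$. The flip raises $K_m$ by one and multiplies probabilities by $q/p=r$. It is a bijection onto $\{K_m\ge1\}$, whose inverse changes the step that first reaches the maximum. Hence $K_m\ge i$ has probability $r^i$, so that $\av{r^{K_m}}=p$ and $\av{K_m}\le1/\theta$. Moreover, for $f\ge0$,
\begin{equation}\label{eq-flip}
\av{r^{K_m}f;K_m\ge i}=r^{2i}\av{r^{K_m}\,(f\circ\Phi^i)}.
\end{equation}
The flip raises $S_n$ by one for $n>\Lambda_m$, and it moves $\Lambda_m$ to the right. Therefore
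\begin{equation}\label{eq-flip2}
M_m\circ\Phi=M_m+1-\one_{G_m},\qquad \Phi(G_m)\subset G_m.
\end{equation}

\begin{lem}\label{lem-drift}
The generator $L$ of the system satisfies $LV\ge p/4+r\delta^2\Omega-\one\{Q_1=0\}\Delta$.
\end{lem}

\begin{proof}
Let $\sigma_n$ exchange $s_n$ and $s_{n+1}$. Put $R_nf=\one\{(s_n,s_{n+1})=(0,1)\}(f\circ\sigma_n-f)$ and $R=\sum_{n\ge1}R_n$. Thus $R_n$ raises $S_n$ by one. This changes $M$ only if $n$ is the unique minimizer of $g+S$. In that case site $n+1$ is empty and, if $n\ge2$, site $n$ is non-empty. So bell $n$ raises $M$ too, unless $n=1$ and $Q_1=0$. For non-decreasing $\varphi$ we obtain
\begin{equation}\label{eq-dual}
L\varphi(M)\ge R\varphi(M)-\one\{Q_1=0,\ M_1=g_1\}\,[\varphi(M+1)-\varphi(M)].
\end{equation}
It remains to compute $\av{wRM}$. Since $\sigma_n$ preserves the law of the walk,
\begin{equation}\label{eq-parts}
\av{uR_nf}=\av{f\,(u\circ\sigma_n-u);(s_n,s_{n+1})=(1,0)}+\av{uf\,(s_n-s_{n+1})}.
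\end{equation}
Let $R_n'$ be the analogue of $R_n$ for $S'$. Then
$$\one\{(s_n,s_{n+1})=(1,0)\}(w\circ\sigma_n-w)=R_n'w,$$
because both sides equal $(1/r-1)w$ if $n$ is the unique maximizer of $D$, and vanish otherwise. Apply \eqref{eq-parts} to $S$ with $(u,f)=(w,M)$, and then to $S'$ with $(u,f)=(M,w)$. As $M$ does not depend on $S'$, the sum over $n$ telescopes to
$$\av{wRM}=\av{wM\,(s_1+s_1'-1-\delta)}.$$
Let $A=\av{r^{K_1}M_1}$. By \eqref{eq-flip} and \eqref{eq-flip2},
$$\av{r^{(K_1-1)^+}M_1}=A+(1/r-1)\av{r^{K_1}M_1;K_1\ge1}=A+r(1-r)(A+p-\Omega).$$
Now $K_0=(K_1+s_1-s_1')^+$. The cases $(s_1,s_1')=(0,0),(1,1),(1,0),(0,1)$ give
\begin{align*}
2\av{wRM}&=-q(1+\delta)A+p(1-\delta)(A+p)-q\delta r(A+p)-p\delta\big[A+r(1-r)(A+p-\Omega)\big]\\
&=p/2+2r\delta^2\Omega.
\end{align*}
Multiplying \eqref{eq-dual} for $\varphi(M)=M$ by $w$ and averaging completes the proof.
\end{proof}

\subsubsection{Comparison of the loss with the gain}

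\begin{lem}\label{lem-static}
Let $\mu=\min_{n\ge1}[g_n+(1/2+\theta)(n-1)]$. Then $\av{we^{3\theta(M_1-\mu)}}\le C\Omega$.
\end{lem}

\begin{proof}
Let $n$ attain $\mu$, and put $Y=g_n-M_n\ge0$. We have $K_0+1\ge K_1\ge K_n+D_n-D_1$ and
$$M_1-\mu\le S_n-S_1-(1/2+\theta)(n-1)-Y.$$
Each of the steps $2,\ldots,n$ thus contributes the factor $\av{e^{2\theta s_2+\theta s_2'}}e^{-3\theta(1/2+\theta)}$, which is at most $e^{-2\theta^2}$ by Hoeffding's lemma. So
\begin{equation}\label{eq-st}
\av{we^{3\theta(M_1-\mu)}}\le e^{\theta-2\theta^2(n-1)}\av{r^{K_n}e^{-3\theta Y}}.
\end{equation}
Let $Z=\max_{1\le k\le n}(D_k-D_n)$. On $G_n\cap\{K_n\ge Z\}$ we have $\Lambda_1=\Lambda_n$ and $K_1=K_n+D_n-D_1$, and $G_1$ holds. Since $\{Y=0\}\subset G_n$, \eqref{eq-flip2} shows that $j$ or more flips $\Phi_n$ take $\{Y\le j\}$ into $G_n$. Condition on the first $n$ steps and use \eqref{eq-flip} with $i=j+Z$:
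$$\Omega\ge\av{r^{D_n-D_1+2Z}}\,r^{2j}\av{r^{K_n};Y\le j}.$$
The exponent $D_n-D_1+2Z$ is at most $2K_1-(D_n-D_1)$. By Jensen's inequality the first factor is therefore at least $e^{-2-\theta^2(n-1)/4}$. Consequently,
$$\av{r^{K_n}e^{-3\theta Y}}=(1-r^3)\sum_{j\ge0}r^{3j}\av{r^{K_n};Y\le j}\le3e^{2+\theta^2(n-1)/4}\,\Omega.$$
Substitute this in \eqref{eq-st}.
\end{proof}

Now assume \eqref{eq-crit} with $\epsilon\le1$, and choose $\theta=\theta_0T^{-1/3}$, where $\theta_0=\min(1/36,\lambda_0/9)$. By the strong Markov property, $\pr\{I(T)\ge j\epsilon T^{1/3}\}\le2^{-j}$. Thus
\begin{equation}\label{eq-idle}
\|I(T)\|_3\le C\epsilon T^{1/3},\qquad \E e^{18\theta I(T)}\le C.
\end{equation}

\begin{lem}\label{lem-loss}
For every reachable initial state,
$$\E\int_0^T\one\{Q_1(t)=0\}\,\Delta(g(t))\,dt\le C\epsilon T^{1/3}\,\Omega(g(0)).$$
\end{lem}

\begin{proof}
Let $\eta$ be the TASEP on the sites $n\ge2$ that starts from $\eta_n=\min(Q_n(0),1)$ and is fed at those rings of bell $1$ which find $Q_1>0$. Each ring preserves the inequalities $\eta_n\le Q_n$. We put hats on the quantities computed from $\eta$. Below, $M_1$ and $\mu$ refer to $\hat g(0)=g(0)$, and $X$ is the first $n$ that attains $M_1$.

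The event in the definition of $\Delta$ says that, for each $n$, at most $S_n-S_1$ of the sites $2,\ldots,n$ are non-empty. Hence
$$\Delta(g(t))\le\Delta(\hat g(t))\le\av{we^{3\theta(\hat M_1(t)-\hat g_1(t))}}.$$
Also $\hat M_1(t)\le M_1+\Gamma_X(0,t)$. So for $t\le T$ we have $\Delta(g(t))\le U e^{3\theta(Z+I(T))}$, where
$$U=\av{we^{3\theta(M_1-\mu+\Xi_X(T))}},\qquad Z=\sup_{t\le T}\big[\mu+t/4-\hat g_1(t)-I(t)\big].$$
The index $X$ does not depend on the bells. Minkowski's inequality and Lemmas~\ref{lem-xi} and~\ref{lem-static} therefore give $\|U\|_3\le C\Omega(g(0))$. By \eqref{eq-idle} and H\"older's inequality, it suffices to prove $\E e^{18\theta Z}\le C$.

Put $\vartheta=20\theta$. Let $F(t)$ be the average of $e^{-\vartheta\hat M(t)}$, where the steps of the walk $S$ now have mean $a=1/2+6\theta$. Taking $u=1$ in \eqref{eq-parts} gives $\av{Rf}=\av{(s_1-a)f}$ for this walk. Inequality \eqref{eq-dual} holds for $\eta$ as well, and with $\varphi(M)=-e^{-\vartheta M}$ it yields
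$$LF\le(\vartheta\one\{Q_1=0\}-\lambda)F,\qquad \lambda=\frac{a(1-a)(1-e^{-\vartheta})}{1-a+ae^{-\vartheta}}\ge2a(1-a)\tanh\frac\vartheta2\ge\frac\vartheta4-C\theta^3.$$
So $F(t)e^{\lambda t-\vartheta I(t)}$ is a supermartingale.

By Hoeffding's lemma, $\exp(2\vartheta[(1/2+\theta)n-S_n])$ is a supermartingale in $n$. Thus $\max_n[(1/2+\theta)n-S_n]$ exceeds $k$ with probability at most $e^{-2\vartheta k}$, which implies $F(0)\le2e^{-\vartheta\mu}$. On the other hand, $F(t)\ge e^{-\vartheta(\hat g_1(t)+1)}$. Since $\theta^3T\le1$, the maximal inequality gives $\pr\{Z\ge k\}\le Ce^{-20\theta k}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-crit}]
Start from the empty state. Apply Lemma~\ref{lem-loss} at each time $s\in[0,t]$ and integrate over $s$. As $\Delta\le1$, this gives
$$\E\int_0^t\one\{Q_1=0\}\Delta\,ds\le T+C\epsilon T^{-2/3}\,\E\int_0^t\Omega\,ds.$$
Choose $\epsilon$ with $C\epsilon\le\theta_0^2/20$, so that $C\epsilon T^{-2/3}\le r\delta^2$. Lemma~\ref{lem-drift} then gives $\E V(g(t))\ge pt/4-T$. But $V(g(t))\le p(H(t)+1)$. So $\liminf\E H(t)/t\ge1/4$, and by Section~\ref{sec-heights} this implies $\phi(\alpha,c)=1/4$ for either version of the system.
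\end{proof}

\subsection{Proof of Theorem~\ref{th-main}(i)}\label{sec-i}

\subsubsection{The limit of the thresholds}

Clearly $\phi\le\alpha$, so $\alpha_c^*\ge1/4$. Fix $\alpha>1/4$, and let $A(t)$ count the arrival rings. By Proposition~\ref{prop-tasep}(b), the variable
$$J=\int_0^\infty\one\{A(t)\le\Gamma_1(0,t)\}\,dt$$
has a finite mean. Choose $T\ge1$ with $\pr\{J\ge\epsilon T^{1/3}\}\le1/4$. Then choose $c$ so that, with probability at least $3/4$, bell $1$ rings fewer than $c$ times in $[0,T]$.

On the latter event, consider the restricted system from any reachable state. If $Q_1(t)=0$ with $t\le T$, then site $1$ has never been full. All $A(t)$ arrivals were therefore admitted and have left site $1$, so $A(t)\le\Gamma_1(0,t)$. Thus $I(T)\le J$ on this event. Proposition~\ref{prop-crit} gives $\alpha_c^*\le\alpha$, and hence $\alpha_c^*\to1/4$.

\subsubsection{Strict monotonicity}

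In the next three lemmas we assume
\begin{equation}\label{eq-hyp}
\phi(\alpha,c-1)<\phi(\alpha,c)=1/4,
\end{equation}
and constants may depend on $\alpha$ and $c$. The goal is Lemma~\ref{lem-idle}, which says that one more floor makes the idle time $o(T^{1/3})$.

For the $(\alpha,c)$-system, put $W(t)=H(t)-t/4$. Let $B(T)$ be the rightmost site that holds two or more particles at some time in $[0,T]$, or $0$ if there is none. Let ${\cal F}_y$ be the event that no $\lceil y/2\rceil$ consecutive bells among $1,\ldots,y$ ring in order, in either direction, within a subinterval of $[0,T]$ of length at most $y/4$. A union bound over the first ring gives $\pr({\cal F}_y)\ge1-CTe^{-y/C}$.

\begin{lem}\label{lem-fluct}
For $T\ge1$ and $k>0$,
$$\E B(T)\le CT^{1/3},\qquad \E\sup_{t\le T}W(t)\le CT^{1/3},\qquad \pr\Big\{\sup_{t\le T}|W(t)|\ge k\Big\}\le CT^{1/3}/k.$$
\end{lem}

\begin{proof}
The first bound is trivial for $c=1$. For $c\ge2$, choose $b$ and $\kappa>0$ with $\phi_b(\alpha,c-1)\le1/4-2\kappa$. Suppose that $B(T)\ge y\ge2b$, and let $t$ be the first time at which $Q_y\ge2$. By \eqref{eq-shape}, the sites $1,\ldots,y$ are then non-empty. Let $[\sigma,t]$ be the longest interval throughout which the sites $1,\ldots,b$ are all non-empty. At time $\sigma$ we have $Q_n\le1$ for $n\ge b$. So on ${\cal F}_y$ we have $t-\sigma\ge y/4$. We bound $H(\sigma,t)$ from both sides.

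During $[\sigma,t]$, the process $Q-1$ on $[1,b]$ dominates the finite $(\alpha,c-1)$-system started empty at time $\sigma$. If $\hat H$ counts the admissions of that finite system started at time $0$, then
$$H(\sigma,t)\le\hat H(\sigma,t)+cb\le(1/4-\kappa)(t-\sigma)+Z+cb,$$
where $Z=\sup_{u\le v\le T}[\hat H(u,v)-(1/4-\kappa)(v-u)]$. The Chernoff bound for a finite Markov chain, summed over integer $u$ and $v$, gives $\E Z\le C\log(2T)$.

For the lower bound, let $h_n$ count the particles to the right of $n$ in the TASEP on $\Z$ that starts with exactly the sites $n\le y$ occupied. Let $\bar h_n$, $n\ge y$, be the same count for the process defining $\Gamma_y(0,\cdot)$. Then $h_n\le\bar h_n$. Extend $g$ to $\Z$ by regarding the sites $n\le0$ as non-empty. We claim that at time $\sigma$
\begin{equation}\label{eq-comp}
g_n-g_0(\sigma)+y\ge h_n-\Gamma_y(0,\sigma),\qquad n\in\Z.
\end{equation}
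For $n\le y$, the number $y-n$ lies between the two sides. For $n>y$, the left side is at least $g_n-g_y\ge\bar h_n-\bar h_y$, because until time $t$ the process defining $\Gamma_y(0,\cdot)$ dominates $Q$ sitewise to the right of $y$. This proves the claim.

While $Q_1>0$, the function $g$ grows at least as fast as rule \eqref{eq-rule} prescribes. So \eqref{eq-comp} still holds at time $t$, when $g_y+y=g_0$. Since $H(t)\ge g_0(t)$ and $H(\sigma)\le g_0(\sigma)+cb$, we get
$$H(\sigma,t)+cb\ge h_y(t)-\Gamma_y(0,\sigma)\ge h_y(T)-\Gamma_y(t,T)-\Gamma_y(0,\sigma).$$
Together the two bounds show that, on ${\cal F}_y\cap\{B(T)\ge y\}$,
$$\kappa y/4\le Z+2cb+2\Xi_y(T)+(T/4-h_y(T))^+.$$
The order of heights, applied to $h$ and the stationary TASEP $\nu_{1/2}$, gives $\E h_y(T)\ge T/4$. So $\E(T/4-h_y(T))^+\le\E(h_y(T)-T/4)^+\le\E\Xi_y(T)$. Each term on the right thus has mean at most $CT^{1/3}$ and a law that does not depend on $y$. Summing the probabilities over $y\ge\max(2b,T^{1/3})$ proves the first bound.

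If $B(T)<y$, then $\sup_{t\le T}W(t)\le cy+\Xi_y(T)$. Use this with the smallest $y_j=2^j\lceil T^{1/3}\rceil$ that exceeds $B(T)$. Its mean is at most $CT^{1/3}$, and the index $j$ occurs with probability at most $C2^{-j}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem-xi} give the second bound.

Finally, let $\tau$ be the first time at which $W\le-k$, capped at $T$. After $\tau$ the system admits no more particles than one restarted empty. So $0\le\E W(T)\le\E W(\tau)+CT^{1/3}$ by \eqref{eq-mean}. Since $\E W(\tau)\le CT^{1/3}-k\,\pr\{\inf_{t\le T}W(t)<-k\}$, the third bound follows.
\end{proof}

\begin{lem}\label{lem-size}
$x^2\,(\phi_x(\alpha,c)-1/4)\to\infty$ as $x\to\infty$.
\end{lem}

\begin{proof}
Let $N_x=Q_1+\cdots+Q_x$. We first show that
\begin{equation}\label{eq-mass}
\sup_{s\ge x^2}\E|N_x(s)-x/2|=o(x).
\end{equation}
Take either the LIM or the law of $Q(s)$ averaged over $s\in[0,x^2]$, and average it over the shifts by $1,\ldots,x$. By \eqref{eq-hyp} and Lemma~\ref{lem-dich}, the LIM has effective floor $1$. So in both cases every limit point as $x\to\infty$ is a translation invariant stationary distribution of the TASEP. Its flux is at least $1/4$, since on average at least $x^2/4-cx$ particles pass site $x$ by time $x^2$. It is therefore $\nu_{1/2}$. By the law of large numbers for $\nu_{1/2}$, we get $\E|N_x-x/2|=o(x)$ under the LIM. By monotonicity in time, $\E N_x(s)\ge x/2-o(x)$ for $s\ge x^2$. As the LIM dominates $Q(s)$, \eqref{eq-mass} follows.

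Let $H_i$ and $H_i^x\ge H_i$ be the admissions of $Q$ and $Q^x$ in the block $(it,(i+1)t]$, where $t\ge1$. We have $\E H_i\ge t/4$. Comparison with a system restarted empty gives $\E(H_i-t/4)^+\le Ct^{1/3}$. So, for a fixed $C_1$, the first of the events
$$H_i^x\ge t/4-C_1t^{1/3},\qquad \Gamma_{x+1}(it,(i+1)t)\le t/4-(C_1+2)t^{1/3}$$
has probability at least $1/2$. By Proposition~\ref{prop-tasep}(c), the second has probability at least some $\rho>0$ for large $t$. The two events involve different bells and are independent.

By Lemma~\ref{lem-fluct}, we can fix $a>0$ such that $\pr\{B(T)>x\}\le\rho/8$ for $T=ax^3$ and large $x$. Fix an integer $m$, and let $t=T/m$. On $\{B(T)\le x\}$,
$$H_i\le\Gamma_{x+1}(it,(i+1)t)+N_{x+1}((i+1)t)-N_{x+1}(it).$$
By \eqref{eq-mass}, for $1\le i<m$ and large $x$, we thus have $H_i^x-H_i\ge t^{1/3}$ with probability at least $\rho/4$. Summing over the blocks and using \eqref{eq-mean} and \eqref{eq-fin},
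$$(\phi_x-1/4)\,ax^3+cx\ge\E[H^x(T)-H(T)]\ge(m-1)(\rho/4)(a/m)^{1/3}x.$$
Divide by $x$, let $x\to\infty$, and then let $m\to\infty$.
\end{proof}

\begin{lem}\label{lem-idle}
The idle time $I'$ of the $(\alpha,c+1)$-system $Q'$ satisfies $I'(T)/T^{1/3}\to0$ in probability.
\end{lem}

\begin{proof}
For $x\ge2$, let $\tau_x$ be the first time at which $Q'_x\ge2$. Let $\tilde Q$ be the $(\alpha,c+1)$-system in which a second particle reaching site $x$ is deleted at once. It satisfies \eqref{eq-shape} and equals $Q'$ before $\tau_x$. Moreover, $\tilde Q\le Q'$ and $\tilde Q\le Q^x+1$. Hence its admissions satisfy $\tilde H(s,t)\ge H^x(s,t)\ge H(s,t)$.

{\em Before $\tau_x$.} Let $\tau=\min(\tau_x,x^3)$. Suppose that an arrival finds $\tilde Q_1=0$. With probability $\gamma=(\alpha/(1+\alpha))^c$, it is followed by $c$ more arrivals before bell $1$ rings. Then $\tilde Q$ admits all $c+1$ of them, and $Q^x$ admits at most $c$. These trials do not overlap, so
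$$\E\tilde H(\tau)\ge\E H^x(\tau)+\alpha\gamma\,\E I'(\tau)-1.$$
By \eqref{eq-fin} and a restart at $\tau$, we have $\phi_xx^3\le\E H^x(\tau)+\phi_x(x^3-\E\tau)+cx$. On the other hand, $\tilde H(\tau)\le(c+1)x+\tau/4+\Xi_x(x^3)$. Therefore
$$(\phi_x-1/4)\,\E\tau+\alpha\gamma\,\E I'(\tau)\le Cx.$$
With Lemma~\ref{lem-size}, this gives
\begin{equation}\label{eq-before}
\E I'(\min(\tau_x,x^3))\le Cx,\qquad \tau_x/x^3\to0\ \text{ in probability}.
\end{equation}

{\em After $\tau_x$.} Suppose that $Q_1'(t)=0$ for some $t\in[\tau_x,T]$, so that $\tilde Q_1(t)=0$. Let $\sigma$ be the last deletion time before $t$. Call the empty sites of $\tilde Q$ in $[1,x]$ holes. There are none at time $\sigma$. A hole enters at $x$ whenever a particle moves from $x$ to $x+1$. Holes move left and keep their order, and by \eqref{eq-shape} only the leftmost one can disappear.

At time $t$ no site holds two particles. Counting the particles in $[1,x]$, we see that $\tilde H(\sigma,t)$ is at most the number of holes that disappeared in $(\sigma,t]$. All of these entered before the hole that is now at site $1$. On ${\cal F}_x$, that hole entered at a time $t'\le t-x/4$. So $H(\sigma,t)\le\Gamma_x(\sigma,t')$, which implies
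$$x/16\le\Xi_x(T)+2\sup_{s\le T}|W(s)|.$$
By Lemmas~\ref{lem-xi} and~\ref{lem-fluct} and the bound on $\pr({\cal F}_x)$, for $1\le T\le x^3$,
\begin{equation}\label{eq-after}
\pr\{Q_1'(t)=0\text{ for some }t\in[\tau_x,T]\}\le CT^{1/3}/x.
\end{equation}

{\em Conclusion.} Fix $a\in(0,1)$, put $x=\lceil aT^{1/3}\rceil$ and $y=\lceil T^{1/3}/a\rceil$, and let $T\to\infty$. By \eqref{eq-before}, there is $1\le T'=o(T)$ with $\pr\{\max(\tau_x,\tau_y)\le T'\}\to1$. Apply \eqref{eq-after} to $(x,T')$ and to $(y,T)$. With probability at least $1-Ca-o(1)$, site $1$ is never empty during $[\tau_x,T]$, and $I'(T)=I'(\min(\tau_x,x^3))$. The last variable has mean at most $CaT^{1/3}$ for large $T$, and $a$ is arbitrary.
\end{proof}

\begin{proof}[Proof of strict monotonicity]
Suppose that $\alpha_c^*<\alpha_{c-1}^*$, which holds for $c=1$. Then $\alpha=\alpha_c^*$ satisfies \eqref{eq-hyp}. By Lemma~\ref{lem-idle}, there is $T\ge1$ with $\pr\{I'(T)\ge\epsilon T^{1/3}\}<1/2$. Lowering the arrival rate to $\alpha'$ changes this probability by at most $(\alpha-\alpha')T$. So the inequality persists for some $\alpha'<\alpha_c^*$. By the sitewise order, the empty initial state maximizes the idle time. Proposition~\ref{prop-crit} now gives $\alpha_{c+1}^*\le\alpha'<\alpha_c^*$.
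\end{proof}

\subsection{Proof of Theorem~\ref{th-main}(ii)}

If $\alpha\ge\alpha_{c-1}^*$, then $\phi(\alpha,c)=\phi(\alpha,c-1)=1/4$, and Lemma~\ref{lem-dich} gives $\cl(\alpha,c)=\Psi_1\cl(\alpha,c-1)$. The interval $[\alpha_c^*,\alpha_{c-1}^*)$ is non-empty by (i). In it the two fluxes differ, so the effective floor is $1$. For smaller $\alpha$ the LIM is stochastically smaller, and so still has an empty site a.s. This rules out the first case of Lemma~\ref{lem-dich}, and the effective floor is again $1$.

If $\alpha_m^*\le\alpha<\alpha_{m-1}^*$, iteration gives $\cl(\alpha,c)=\Psi_{c-m}\cl(\alpha,m)$, and $\cl(\alpha,m)$ has effective floor $1$ by Lemma~\ref{lem-dich}. The claims about the flux follow from the definition of $\alpha_c^*$. \hfill$\Box$

\section{Discussion and future research directions}\label{sec-disc}

We now compare our proof with that in \cite[section 2.4]{BS26}. There, black particles form the $(\alpha,c-1)$-system. Blue particles complete it to the $(\alpha,c)$-system, and red particles complete it to the $(\alpha_{c-1}^*,c-1)$-system. Each addition of a blue particle places a purple particle in a queue, from which it later enters together with a red one. The key claim is that the black and purple particles have, at all times, tail sums no larger than those of the black and blue particles. Both halves of statement (i) are deduced from this claim.

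The claim fails with positive probability. Take $c=2$, and let the first four rings be a common arrival, a common arrival, bell $1$, and a common arrival. The second ring adds a blue particle. By the convention of \cite[section 2.2.3]{BS26}, the fourth ring removes one blue particle and adds another. There are now two black particles, one blue particle, and two purple particles in the queue. Suppose that, before the next common arrival, the particles move on and two red particles enter. There are then four black and purple particles, against three black and blue ones.

Thus the hypothesis on cumulative arrivals in \cite[lemma 3]{BS26} is not met. Counting only net additions of blue particles would remove the example. But their rate is $\phi(\alpha,c)-\phi(\alpha,c-1)$, which is the quantity to be estimated, and \cite[lemma 6]{BS26} does not bound it.

It would be interesting to prove Lemma~\ref{lem-idle} without Proposition~\ref{prop-tasep}(c). Another question is whether Proposition~\ref{prop-crit} can give the true rate at which $\alpha_c^*$ approaches $1/4$.

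\begin{thebibliography}{99}

\bibitem{BBCS18} J.~Baik, G.~Barraquand, I.~Corwin and T.~Suidan. Pfaffian Schur processes and last passage percolation in a half-quadrant. {\em Ann. Probab.} 46, 2018. arXiv:1606.00525.

\bibitem{BS26} Y.~Baryshnikov and A.~L. Stolyar. Multi-floor generalization of TASEP. arXiv:2603.13610, 2026.

\bibitem{BGZ21} R.~Basu, S.~Ganguly and L.~Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. {\em Comm. Math. Phys.} 383, 2021. arXiv:1912.04891.

\bibitem{BZ24} W.~Bryc and P.~Zatitskii. A two-line representation of stationary measure for open TASEP. arXiv:2403.03275, 2024.

\bibitem{EJS20} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285, 2020.

\bibitem{FM07} P.~A. Ferrari and J.~B. Martin. Stationary distributions of multi-type totally asymmetric exclusion processes. {\em Ann. Probab.} 35, 2007.

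\bibitem{FO22} P.~L. Ferrari and A.~Occelli. Time-time covariance for last passage percolation in half-space. arXiv:2204.06782, 2022.

\bibitem{GT06} G.~Giacomin and F.~L. Toninelli. Smoothing effect of quenched disorder on polymer depinning transitions. {\em Comm. Math. Phys.} 266, 2006.

\bibitem{LR10} M.~Ledoux and B.~Rider. Small deviations for beta ensembles. {\em Electron. J. Probab.} 15, 2010.

\bibitem{L75} T.~M. Liggett. Ergodic theorems for the asymmetric simple exclusion process. {\em Trans. Amer. Math. Soc.} 213, 1975.

\bibitem{L85} T.~M. Liggett. {\em Interacting Particle Systems}. Springer, 1985.

\bibitem{P75} J.~W. Pitman. One-dimensional Brownian motion and the three-dimensional Bessel process. {\em Adv. Appl. Probab.} 7, 1975.

\bibitem{S11} A.~L. Stolyar. Large number of queues in tandem: Scaling properties under back-pressure algorithm. {\em Queueing Systems} 67, 2011. arXiv:1002.3940.

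\bibitem{TE92} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. {\em IEEE Trans. Automat. Control} 37, 1992.

\end{thebibliography}

\end{document}
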